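\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\ee{{\mathcal E}}
\newcommand\JJ{{\mathcal J}}
\newcommand\MM{{\mathcal M}}
\newcommand\NL{{\mathcal N}_\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Action--energy duality by tangent lines\\ for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dovetta, Serra and Tilli proved that, for the focusing nonlinear Schr\"odinger equation on any open set, the least energy at fixed mass is minus the Legendre--Fenchel transform of the least action at fixed frequency. We show that this theorem amounts to the fact that a concave function of one variable is the infimum of its tangent lines. The proof is one chain of equalities, the same for all exponents and all masses, and it requires no information on either level. The case of equality gives their theorem that energy ground states are action ground states. We also deduce that an action ground state is an energy ground state exactly when the action level touches its convex envelope at that frequency.
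\end{abstract}

\noindent{\small AMS Subject Classification: 35Q55, 35J20, 49N15.}
\smallskip

\noindent{\small Keywords: nonlinear Schr\"odinger equation, ground states, Nehari manifold, prescribed mass, Legendre--Fenchel transform}

\section{Introduction and main results}
\label{sec:intro}

This note gives a short proof of the duality between the two usual minimization problems for the nonlinear Schr\"odinger equation
\begin{equation}
\label{nls}
\Delta u+|u|^{p-2}u=\lambda u,\qquad u\in H_0^1(\Omega).
\end{equation}
The set $\Omega\subseteq\R^N$ is open and nonempty, and otherwise arbitrary. The exponent is any $p\in(2,2^*)$, where $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=\infty$ for $N\leq 2$. Background on the equation can be found in \cite{C}, and on Nehari's method in \cite{SW}.

If the frequency $\lambda\in\R$ is given, one minimizes the \emph{action}
\[
J_\lambda(u)=\frac12\|\nabla u\|_2^2+\frac\lambda2\|u\|_2^2-\frac1p\|u\|_p^p
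\]
over the \emph{Nehari manifold}
\[
\NL=\left\{u\in H_0^1(\Omega)\setminus\{0\}\,:\,\|\nabla u\|_2^2+\lambda\|u\|_2^2=\|u\|_p^p\right\}.
\]
If instead the \emph{mass} $\frac12\|u\|_2^2=\mu\geq0$ is given, one minimizes the \emph{energy}
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\qquad\text{over}\qquad
\MM_\mu=\left\{u\in H_0^1(\Omega)\,:\,\tfrac12\|u\|_2^2=\mu\right\}.
\]
For $\mu>0$, a minimizer of the second problem solves \eqref{nls}, and $\lambda$ is its Lagrange multiplier.

\begin{definition}[Ground states]
The \emph{action level} and the \emph{energy level} are
\[
\JJ(\lambda):=\inf_{v\in\NL}J_\lambda(v),\qquad \ee(\mu):=\inf_{u\in\MM_\mu}E(u).
\]
A function attaining the first infimum is an \emph{action ground state} in $\NL$. A function attaining the second is an \emph{energy ground state} of mass $\mu$.
\end{definition}

Neither infimum need be attained, and $\ee(\mu)$ may be $-\infty$. The main theorem of Dovetta, Serra and Tilli \cite{DST} relates the two levels in all cases.

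\begin{theorem}[{\cite[Theorem 1.2]{DST}}]
\label{thm:duality}
For every $\mu\geq0$,
\[
-\ee(\mu)=\JJ^*(\mu):=\sup_{\lambda\in\R}\bigl(\lambda\mu-\JJ(\lambda)\bigr).
\]
\end{theorem}

The proof in \cite{DST} treats separately the mass $\mu=0$ and the regimes $p<2+4/N$, $p=2+4/N$ and $p>2+4/N$. When $\mu>0$ and $\ee(\mu)$ is finite, it establishes two opposite inequalities, one by rescaling the elements of $\NL$ and the other through a minimizing sequence for the energy. In the remaining cases it evaluates each side on its own. This uses the Gagliardo--Nirenberg inequality and the critical mass \cite[Lemma 2.1]{DST}, together with the behaviour of $\JJ$ at both ends of the real line, which is found by means of eigenfunctions, concentrating test functions and truncated solitons \cite[Lemma 2.4]{DST}.

Here we observe that the two sides are the same infimum. Along each ray of $H_0^1(\Omega)$, the energy is a concave function of the mass. \emph{The tangent lines to these concave functions are precisely the lines $\mu\mapsto J_\lambda(v)-\lambda\mu$ with $\lambda\in\R$ and $v\in\NL$.} Minimizing over all these lines ray by ray gives $\ee(\mu)$, and minimizing slope by slope gives $-\JJ^*(\mu)$. No case distinction, test function or functional inequality is involved.

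A tangent line meets a strictly concave graph only once. This yields the companion result on minimizers.

\begin{theorem}[{\cite[Theorem 1.3]{DST}}]
\label{thm:rigidity}
Let $u$ be an energy ground state of mass $\mu>0$, with Lagrange multiplier $\lambda$. Then $u$ is an action ground state in $\NL$, and every action ground state in $\NL$ is an energy ground state of mass $\mu$.
\end{theorem}

The converse implication is governed by the convex envelope of the action level,
\[
\JJ^{**}(\lambda):=\sup_{\mu\in\R}\bigl(\lambda\mu-\JJ^*(\mu)\bigr).
\]

\begin{theorem}
\label{thm:envelope}
An action ground state in $\NL$ is an energy ground state (for its own mass) if and only if $\JJ(\lambda)=\JJ^{**}(\lambda)$. If $\NL$ contains two action ground states of different masses, then
\[
\JJ(\lambda)>\JJ^{**}(\lambda)=\sup_{\mu\geq0}\bigl(\lambda\mu+\ee(\mu)\bigr)
\]
and $\JJ$ is not convex.
\end{theorem}

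The second assertion is \cite[Theorem 1.4]{DST}, where $\Omega$ is assumed to have finite measure and $p\leq2+4/N$. Our argument needs no compactness, and so both assumptions can be dropped.

\begin{remark}
Our ingredients come from \cite{DST}. The functions $f_w$ of Section \ref{sec:duality} are used in Lemma 2.1 there, to show that $\ee$ is concave. The fact that a nonzero function lies on some Nehari manifold is used in the subcritical case of the duality, by an argument that could be extended to all positive masses. The comparison \eqref{compare} below, with its equality case, is Proposition 2.3 there. What we add is the identity \eqref{tangent}, which replaces the two inequalities and the limiting cases by a single computation. Writing a concave function as an infimum of affine ones and then exchanging two infima is a classical device, familiar from Toland's duality \cite{T}. The frequency is also treated as a functional of $u$ in Il'yasov's method of nonlinear Rayleigh quotients \cite{I}.
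\end{remark}

Several works contain related results. Jeanjean and Lu \cite{JL} prove a counterpart of Theorem \ref{thm:rigidity} on $\R^N$ for general nonlinearities, and discuss earlier special cases. Luo \cite{L} obtains a Legendre--Fenchel identity under an additional virial constraint. De Coster, Dovetta, Galant and Serra \cite{DDGS} use $\JJ$ to determine the masses of action ground states on bounded domains. The closest later work known to us is that of Mederski and Zeng \cite[Theorem 1.3]{MZ} on the Born--Infeld equation. They prove the duality by two opposite inequalities, with dilations in place of rays. They also identify the energy ground states with the action ground states at the frequencies that attain the supremum, a fact whose analogue is one step in our proof of Theorem \ref{thm:envelope}.

\medskip
Section \ref{sec:duality} contains the complete proofs of Theorems \ref{thm:duality}--\ref{thm:rigidity}, and Section \ref{sec:envelope} deduces Theorem \ref{thm:envelope} from them. None of the results cited above is used in the proofs.

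\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Infima and suprema are taken in $[-\infty,+\infty]$.

\section{Preliminaries and proof of Theorems \ref{thm:duality}--\ref{thm:rigidity}}
\label{sec:duality}

Every nonzero $v\in H_0^1(\Omega)$ can be written as $v=\sqrt m\,w$, where $m>0$ is its mass and $w\in\MM_1$. The energy along the ray through $w$,
\[
f_w(m):=E(\sqrt m\,w)=\frac m2\|\nabla w\|_2^2-\frac{m^{p/2}}p\|w\|_p^p,
\]
is strictly concave and of class $C^1$ on $[0,+\infty)$, because $p>2$.

\begin{lemma}
\label{lem:tangent}
Let $v=\sqrt m\,w$, with $m>0$ and $w\in\MM_1$. Then $v\in\NL$ if and only if $\lambda=-f_w'(m)$, and in this case
\begin{equation}
\label{tangent}
J_\lambda(v)-\lambda\mu=f_w(m)+f_w'(m)(\mu-m)\qquad\forall\mu\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|v\|_2^2=2m$, we have
\[
\|\nabla v\|_2^2+\lambda\|v\|_2^2-\|v\|_p^p=2m\bigl(f_w'(m)+\lambda\bigr),
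\qquad
J_\lambda(v)=f_w(m)+\lambda m.
\]
The first equality gives the equivalence, and the second then gives \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
For every $\mu\geq0$,
\begin{align*}
-\JJ^*(\mu)&=\inf_{\lambda\in\R}\ \inf_{v\in\NL}\bigl(J_\lambda(v)-\lambda\mu\bigr)\\
&=\inf_{w\in\MM_1}\ \inf_{m>0}\bigl(f_w(m)+f_w'(m)(\mu-m)\bigr)
=\inf_{w\in\MM_1}f_w(\mu)=\ee(\mu).
\end{align*}
The first equality is the definition of $\JJ^*$. The second holds because, by Lemma \ref{lem:tangent}, both double infima run over the same set of numbers. For the third, the tangent line at $m$ lies above $f_w$ by concavity, and its value at $\mu$ tends to $f_w(\mu)$ as $m\to\mu$. The fourth holds because $\MM_\mu=\sqrt\mu\,\MM_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
For any $\lambda\in\R$, $\mu\geq0$ and $v=\sqrt m\,w\in\NL$, identity \eqref{tangent} gives
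\begin{equation}
\label{compare}
J_\lambda(v)-\lambda\mu\geq f_w(\mu)\geq\ee(\mu).
\end{equation}
By strict concavity, the first inequality is an equality only for $m=\mu$, and then $f_w(\mu)=E(v)$. Hence, for $v\in\NL$,
\begin{equation}
\label{equality}
J_\lambda(v)=\ee(\mu)+\lambda\mu\quad\Longleftrightarrow\quad v\text{ is an energy ground state of mass }\mu.
\end{equation}

Now let $u$, $\mu$ and $\lambda$ be as in the statement. Testing \eqref{nls} with $u$ shows that $u\in\NL$. By \eqref{compare} and \eqref{equality}, $u$ minimizes $J_\lambda$ over $\NL$, and $\JJ(\lambda)=\ee(\mu)+\lambda\mu$. Every other minimizer has the same action, so \eqref{equality} applies to it as well.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:duality} uses only that each $f_w$ is concave and $C^1$ on $[0,+\infty)$, and that $\NL$ is defined by $\frac{d}{dt}J_\lambda(tv)|_{t=1}=0$. It therefore applies unchanged if $\|\nabla u\|_2^2$ is replaced by any quadratic form, of any sign, which covers potentials, Neumann conditions and metric graphs. It also applies to sums of focusing powers, and to $p\geq2^*$ if one works in $H_0^1(\Omega)\cap L^p(\Omega)$. Some of these extensions are mentioned in \cite{DST}.
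\end{remark}

\section{Proof of Theorem \ref{thm:envelope}}
\label{sec:envelope}

We first check that $\JJ$ and $\JJ^{**}$ are real valued.

\begin{lemma}
\label{lem:finite}
One has $\JJ^*(\mu)=+\infty$ for $\mu<0$. Moreover, for every $\lambda\in\R$,
\begin{equation}
\label{envelope}
0\leq\JJ^{**}(\lambda)=\sup_{\mu\geq0}\bigl(\lambda\mu+\ee(\mu)\bigr)\leq\JJ(\lambda)<+\infty.
\end{equation}
\end{lemma}

\begin{proof}
The quantity $f_w'(0)=\frac12\|\nabla w\|_2^2$ is unbounded on $\MM_1$, as one sees by concentrating a function supported in a ball contained in $\Omega$. Letting $m\to0$ in \eqref{tangent} gives $\JJ^*(\mu)\geq-\mu f_w'(0)$ for every $w\in\MM_1$, so that $\JJ^*(\mu)=+\infty$ for $\mu<0$.

Given $\lambda$, choose $w$ with $f_w'(0)>-\lambda$. Since $f_w'(m)\to-\infty$ as $m\to+\infty$, there is $m>0$ with $f_w'(m)=-\lambda$. Thus $\NL\neq\emptyset$ and $\JJ(\lambda)<+\infty$. The rest of \eqref{envelope} follows from Theorem \ref{thm:duality} and $\ee(0)=0$.
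\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
If an action ground state $v\in\NL$ is an energy ground state of mass $\mu$, then
\[
\JJ(\lambda)=J_\lambda(v)=\ee(\mu)+\lambda\mu\leq\JJ^{**}(\lambda),
\]
and $\JJ(\lambda)=\JJ^{**}(\lambda)$ by \eqref{envelope}.

Next suppose that $\JJ(\lambda)=\JJ^{**}(\lambda)$, or that $\JJ$ is convex. A real valued convex function on $\R$ has a supporting line at every point. Applying this to $\JJ^{**}\leq\JJ$ in the first case, and to $\JJ$ in the second, we find $\mu\in\R$ such that
\[
\JJ(t)\geq\JJ(\lambda)+\mu(t-\lambda)\qquad\forall t\in\R.
\]
This means that $\JJ^*(\mu)=\lambda\mu-\JJ(\lambda)$. Then $\mu\geq0$ by Lemma \ref{lem:finite}, and $\JJ(\lambda)=\ee(\mu)+\lambda\mu$ by Theorem \ref{thm:duality}. By \eqref{equality}, every action ground state in $\NL$ is an energy ground state of this same mass $\mu$. This completes the proof of the equivalence. It also shows that both suppositions fail when $\NL$ contains two action ground states of different masses, which together with \eqref{envelope} is the second assertion.
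\end{proof}

\end{document}
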